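\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The bilinear maximal function along rough and flat curves]{The exact range of the (sub)bilinear maximal function along rough and flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
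\keywords{Bilinear maximal function, convex curves, infinitely flat curves, entropy, endpoint estimates.}

\begin{document}

\begin{abstract}
Let $\Gamma=(t,-\g(t))$, where $\g$ is piecewise convex or concave and obeys doubling-type conditions near zero and infinity. Polygons and infinitely flat curves such as $t^2e^{-1/t^2}$ are allowed. For $1<p,q\le\infty$ and $\frac1p+\frac1q=\frac1r$, we prove that
$$M_\Gamma(f,g)(x):=\sup_{\e>0}\frac1{2\e}\int_{-\e}^{\e}|f(x-t)g(x+\g(t))|\,dt$$
maps $L^p\times L^q$ into $L^r$ if and only if $|\{t:|1+\g'(t)|<\delta\}|=O(\delta^{1/r-1})$ as $\delta\to0$. This extends the theorem of Gaitan and Lie, which concerns smooth non-flat curves and $r\ge1$, and the maximal theorem of Li and Yu. It also gives the endpoint $r=\frac{d-1}{d}$ for polynomials of degree $d\geq 3$, left open by Li and Xiao. The proof uses an entropy inequality in place of oscillatory integral estimates.
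\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the bilinear maximal function along a curve $\Gamma=(t,-\g(t))$,
\begin{equation}\label{def}
M_\Gamma(f,g)(x):=\sup_{\e>0}\frac1{2\e}\int_{-\e}^{\e}|f(x-t)g(x+\g(t))|\,dt .
\end{equation}
We ask when it maps $L^p(\R)\times L^q(\R)$ into $L^r(\R)$, where
\begin{equation}\label{exp}
1<p,q\le\infty,\qquad \frac1p+\frac1q=\frac1r .
\end{equation}
The case $r>1$ reduces to linear estimates by H\"older's inequality, so the problem lies in the range $\frac12<r\le1$. We show that curvature and smoothness are not needed there. What we use is that the slopes of $\g$ at different scales are separated.

\subsection{Historical background}
The results closest to ours fall into three groups.

\begin{itemize}
\item \emph{Lines.} Lacey \cite{La} proved boundedness for $r>\frac23$ when $\g(t)=at$, $a\ne-1$. For curves with a nonzero linear part, see \cite{Lie3} and its references. Such curves are not treated here.

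\item \emph{Smooth non-flat curves.} The corresponding bilinear Hilbert transform was bounded by Li \cite{Li} for monomials and by Lie \cite{Lie1,Lie2} for his class $\NF$; see also \cite{GX}. Gaitan and Lie \cite{GL} proved that $M_\Gamma$ is bounded for $\g\in\NF$ and $r\ge1$, the largest range common to the whole class.

Below $r=1$, Li and Xiao \cite{LX} treated polynomials of degree $d$ without linear term. They obtained $r>\frac{d-1}d$ uniformly in the coefficients, and for each polynomial they located the critical exponent by a sublevel set estimate. They did not decide the critical exponent itself. Li and Yu \cite{LY} obtained $r>\frac12$ for odd or even $C^3$ curves that are convex on $(0,\infty)$, have $\g$, $\g'$ and $\g'/\g''$ vanishing at the origin, and satisfy $0<C_1\le(\g'/\g'')'\le C_2$. Dilates of a fixed arc are studied in \cite{CZ}, and multilinear operators along monomial curves in \cite{HL,GLZ}. All of these works rest on a single-scale estimate that decays at high frequencies. That estimate is false as soon as the curve contains a segment.

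\item \emph{Flat convex curves.} For the linear maximal function along a convex curve in the plane, curvature can be replaced by a doubling condition on $\g'$; see Carlsson et al.\ \cite{C+}. We know of no earlier bilinear result of this kind for $r\le1$.
\end{itemize}

\subsection{The main result}
An \emph{end} is an interval of one of the four types $\pm(0,c)$, $\pm(c,\infty)$, with $c>0$. To \emph{shrink} an end is to pass to a smaller one of the same type.

\begin{definition}
We call $\g$ \emph{admissible} on an end $\E$ if it is convex or concave there, its derivative (any monotone version) is everywhere positive or everywhere negative there, and for some $A>1$ and $c_0\in\R$ the following hold whenever the points involved lie in $\E$:
\begin{itemize}
\item[(D1)] $|\log_2(\g'(At)/\g'(t))|\ge1$;
\item[(D2)] $|\g(t)-c_0|\le A|t\g'(t)|$;
\item[(D3)] with $V(t):=|\log_2(\g'(2t)/\g'(t))|$, either
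\begin{itemize}
\item[(a)] $V(t)\le A$, or
\item[(b)] $\E$ is an end at the origin, $\g'(t)\to0$ as $t\to0$, and $V(t)\le A(1+V(s))$ for $|s|\le2|t|$.
\end{itemize}
\end{itemize}
The class $\D$ consists of the measurable $\g:\R\setminus\{0\}\to\R$ that are admissible on some end of each type.
\end{definition}

\begin{theorem}\label{main}
Let $\g\in\D$ and let $p,q,r$ obey \eqref{exp}.
\begin{itemize}
\item[(i)] There is $R=R(\g)>1$ such that $M_\Gamma:L^p\times L^q\to L^r$ is bounded if and only if the single average $\int_{1/R\le|t|\le R}f(x-t)g(x+\g(t))\,dt$ is. In particular, $M_\Gamma$ is bounded whenever $r\ge1$.
\item[(ii)] Suppose also that $\g$ is continuous on $\R\setminus\{0\}$, and convex or concave on each of finitely many intervals covering this set. Then $M_\Gamma:L^p\times L^q\to L^r$ is bounded if and only if, for some $C$,
\begin{equation}\label{sub}
|\{t:|1+\g'(t)|<\delta\}|\le C\delta^{\frac1r-1}\qquad\text{for all } 0<\delta<\tfrac12 .
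\end{equation}
\end{itemize}
\end{theorem}

Most of the work goes into the next statement. Let $M_\E$ be the operator \eqref{def} with the integration restricted to $t\in\E$.

\begin{theorem}\label{ends}
Let $\g$ be admissible on $\E$. After shrinking $\E$, the operator $M_\E$ is bounded in the whole range \eqref{exp}. Moreover, for $0\le f,g\le1$ and $0<\la<1$,
\begin{equation}\label{dist}
|\{M_\E(f,g)>\la\}|\le C_\g\,\la^{-1/2}\log^2(e/\la)\,\|f\|_1^{1/2}\|g\|_1^{1/2}.
\end{equation}
\end{theorem}

\begin{observation}
If $\g\in\NF$, then $|\g(t)|\lesssim|t^2\g''(t)|\approx|t\g'(t)|\neq0$ near zero and infinity, by the definition and Observation 6 in \cite[Section 2]{Lie1}. Hence $\NF\subset\D$, and part (i) contains the bounds of \cite{GL}. The curves of \cite{LY} also satisfy these inequalities, and \eqref{sub} for all $r>\frac12$. So part (ii) contains the maximal theorem of that paper.

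Two new examples for which the whole range \eqref{exp} holds are $\g(t)=t^2e^{-1/t^2}$ and the polygon that interpolates $t^2$ at the points $\pm2^j$, $j\in\Z$.
\end{observation}

\begin{observation}
Let $\g$ be a polynomial of degree $d\ge2$ without linear term, and let $k$ be the largest multiplicity of a real root of $1+\g'$ (zero if there is none). By part (ii), within \eqref{exp}, $M_\Gamma$ is bounded exactly when $r\ge\frac k{k+1}$. In particular, for $d\ge3$ the strong bound always holds at $r=\frac{d-1}d$. We do not claim uniformity in the coefficients there.
\end{observation}

\begin{observation}
Condition (D3) cannot be dropped. In Section \ref{sec:neg} we construct a curve that is convex on $(0,\infty)$ with $\g'(2t)\ge2\g'(t)$ and meets all the other hypotheses, and for which $M_\Gamma$ is unbounded for every $r<1$.
\end{observation}

\subsection{Main ideas}
This subsection is informal. Let $h_j$ be the average in \eqref{def} over $t\approx2^j$, and suppose that $|\g'|\approx2^k\ll1$ there.

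\begin{itemize}
\item Locally $h_j$ is a convolution of rescaled copies of $f$ and $g$. It can therefore oscillate at length $2^n$ only if $g$ oscillates at length $2^n$ and $f$ at length $2^{n-k}$. By (D1), a given pair of lengths affects only boundedly many $j$. We sum over the scales using this fact alone, with no decay in the frequency.

\item We measure oscillation by the square of a wavelet coefficient \emph{divided by the local mean}. For $f$ and $g$ the total of these quantities is an entropy, which costs one logarithm. By Cauchy--Schwarz, the quantity for $h_j$ is bounded by an average of products of those for $f$ and $g$. In turn it controls the part of $h_j$ above height $\la$.

\item This would need the Fefferman--Stein inequality in $\ell^1$, which fails. So we first remove the very small coefficients by an $L^4$ estimate, and treat the others in $\ell^\sigma$ with $\sigma$ close to $1$.
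\end{itemize}

Separation of slopes also drives the linear theory in \cite{C+}. Studying the entropy of a convolution scale by scale is familiar from fractal geometry \cite{Ho}, and dividing a squared gradient by a power of the function is classical in Littlewood--Paley theory \cite[Chapter IV]{St}. Other borrowed devices are credited where they appear.

\section{Notation}

The inputs $f,g$ are nonnegative. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\g,p,q$ and on the fixed functions chosen below. We write $B(x,\rho)=(x-\rho,x+\rho)$, $\av f_I=|I|^{-1}\int_If$, $a_+=\max(a,0)$ and $\psi_y=y^{-1}\psi(\cdot/y)$. The uncentered Hardy--Littlewood operator is $M$. For a sequence $(F_m)$ and $S\subset\Z$, let $F_S=\sum_{m\in S}F_m$. For a set $I$, put
$$A_I(f,g)(x):=\int_If(x-t)g(x+\g(t))\,dt .$$

The \emph{two grids} are the dyadic grids $\{2^m([0,1)+i)\}$ and $\{2^m([0,1)+i+(-1)^m/3)\}$, where $m,i\in\Z$. An interval of length at most $2^{m-2}$ lies in an interval of length $2^m$ from one of them.

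Fix real even functions $\chi,\varphi\in C_c^\infty(-1,1)$ with $\chi\ge\one_{[-1/2,1/2]}$, $\int\varphi=0$ and $\int_0^\infty\hat\varphi(y)^3\frac{dy}y=1$, where $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$. The function $\phi(x):=x^{-1}\int_0^x\varphi*\varphi*\varphi$ is bounded and supported in $[-3,3]$. Calder\'on's formula reads
\begin{equation}\label{cal}
h=\phi_Y*h+\int_0^Y\varphi_y*\varphi_y*\varphi_y*h\,\frac{dy}y\qquad(h\in L^2,\ Y>0).
\end{equation}
Let $\Pi c:=\int_0^\infty\varphi_y*c(\cdot,y)\frac{dy}y$. The dual of the Littlewood--Paley inequality is
\begin{equation}\label{LP}
\|\Pi c\|_s\lesssim\Big\|\Big(\int_0^\infty|c(\cdot,y)|^2\frac{dy}y\Big)^{1/2}\Big\|_s,\qquad s=2,4,
\end{equation}
and the integral defining $\Pi c$ converges in $L^s$ when the right side is finite.

\section{Preliminaries: Reduction to small slopes; The three main tools}\label{sec:pre}

\subsection{Reduction to small slopes}
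Let $\g$ be admissible on $\E$. By reflecting, and by translating $g$, we may assume that $\E\subset(0,\infty)$ and $c_0=0$. By (D1) and monotonicity, $|\g'|$ tends to $0$ or to $\infty$ along the end.

Suppose that (D3a) holds, and shrink $\E$ so that $\g$ has constant sign. Both $|\g(2t)-\g(t)|$ and $|\g(t)-\g(t/2)|$ are comparable to $t|\g'(t)|$, and one of them is at most $|\g(t)|$. Together with (D2), this shows that on a smaller end
\begin{equation}\label{bilip}
|\g(t)|\approx t|\g'(t)|,\quad\text{so that $\log|\g(t)|$ is a bi-Lipschitz function of $\log t$.}
\end{equation}

If $|\g'|\to\infty$, then (D3a) holds. Put $s=-\g(t)$ and $\tilde\g(s)=-t$. By \eqref{bilip}, $s$ ranges over an end on which $\tilde\g$ is admissible, $\tilde\g'(s)=1/\g'(t)\to0$, and $dt/t\approx|ds/s|$. Also $f(x-t)g(x+\g(t))=g(x-s)f(x+\tilde\g(s))$, and each dyadic range of $t$ meets boundedly many dyadic ranges of $s$. So $M_\E(f,g)$ is dominated by the corresponding maximal function of $(g,f)$ along $\tilde\g$. Since Theorem \ref{ends} is symmetric in $f$ and $g$, we may assume that $\g'\to0$. After shrinking, we then have
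$$|\g'(t)|<\tfrac14,\qquad|\g(t)|\le t/2\qquad(t\in\E).$$

From now on $j$ ranges over a finite set of consecutive integers with $[2^{j-2},2^{j+3}]\subset\E$. No constant will depend on this set. Define
\begin{gather*}
T_j:=[2^j,2^{j+1}),\qquad I_{j,k}:=\{t\in T_j:2^k\le|\g'(t)|<2^{k+1}\},\\
K_j:=\{k\in\Z:I_{j,k}\ne\emptyset\},\qquad\g_{j,k}:=\sup_{I_{j,k}}|\g| .
\end{gather*}
Each $I_{j,k}$ is an interval, and $2^k\le\frac18$ for $k\in K_j$. By monotone convergence, it suffices to prove the bounds of Theorem \ref{ends} for
$$\mathcal M(f,g):=\max_j2^{-j}A_{T_j}(f,g).$$

In case (D3a) let $\ell_j=1$. Otherwise let $\ell_j$ be the largest power of two not exceeding $1+\inf_{j'\le j+1}V(2^{j'})$. Let $\mathcal P_j$ be the partition of $\Z$ into the blocks $[i\ell_j,(i+1)\ell_j)$, $i\in\Z$. Since $\ell_{j+1}\le\ell_j$, the partition $\mathcal P_{j+1}$ refines $\mathcal P_j$.

\begin{lemma}\label{geo}
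\begin{itemize}
\item[(i)] We have $\#K_j\lesssim\ell_j$. For fixed $n\in\Z$, the set $n-K_j$ meets $O(1)$ blocks of $\mathcal P_j$, and each integer lies in such a block for only $O(1)$ values of $j$.
\item[(ii)] We have $\sum_{k\in K_j}2^{-k}\g_{j,k}\lesssim2^j$.
\item[(iii)] Given $d>0$ and $0<\la<1$, there are $O(\log(e/\la))$ values of $j$ such that, for some $k\in K_j$,
$$\la2^{j+k}/\ell_j<d\le2^{j+k}+\g_{j,k}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sequence $s_j=\log_2|\g'(2^j)|$ is monotone, and $|s_{j+1}-s_j|=V(2^j)\lesssim\ell_j$ by (D3). The set $K_j$ lies within distance $1$ of the segment from $s_j$ to $s_{j+1}$. This gives the first two claims.

If $m$ lies in a block of $\mathcal P_j$ that meets $n-K_j$, then $n-m$ is within $\ell_j$ of that segment. As $\ell_j\le1+V(2^{j\pm1})$, it is within $1$ of the segment from $s_{j-1}$ to $s_{j+2}$. By (D1), $s_j$ moves by at least $1$ in every $\lceil\log_2A\rceil$ steps. So this happens for $O(1)$ values of $j$.

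(ii) In case (D3a), use (D2) and $\#K_j\lesssim1$. In case (D3b), $\g(0+)=0$ and $|\g'|$ increases, so
$$\g_{j,k}\le\int_0^{2^{j+1}}|\g'|\,\one_{\{|\g'|<2^{k+1}\}}.$$
Multiply by $2^{-k}$ and sum the geometric series under the integral.

(iii) Let $(j,k)$ and $(j',k')$ both satisfy the condition. By (ii), $\la2^{j+k}/\ell_j\lesssim2^{j'+k'}$, and likewise with the pairs exchanged. In case (D3a) we have $2^{j+k}\approx|\g(2^j)|$, and \eqref{bilip} gives $|j-j'|\lesssim\log(e/\la)$. In case (D3b), if $j'\le j-2$, then $k-k'\ge V(2^{j-1})-1\ge\ell_j-2$. Hence $2^{j-j'}\lesssim\la^{-1}\ell_j2^{-\ell_j}\le\la^{-1}$.
\end{proof}

\subsection{An approximate convolution identity}
Put $\beta(t):=1+\g'(t)$ and $\alpha(t):=\beta(t)/|\g'(t)|$.

\begin{lemma}\label{conv}
Let $\psi\in\{\varphi,\chi\}$, $I=I_{j,k}$ and $0\le f,g\le1$. For all $x\in\R$ and $y>0$,
$$\psi_y*\psi_y*A_I(f,g)(x)=\int_I(\psi_{y\alpha(t)}*f)(x-t)\,(\psi_{y\beta(t)}*g)(x+\g(t))\,dt+O(2^{-k}y).$$
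\end{lemma}

\begin{proof}
Extend $\g|_I$ affinely on both sides, keeping $\g'$ monotone and of one sign, with $2^k\le|\g'|\le2^{k+1}$. The map $(w,s)\mapsto(x-w-s,\,x-w+\g(s))$ is a bi-Lipschitz bijection of $\R^2$ with Jacobian $\beta(s)$. So the integral in the statement equals
\begin{equation}\label{ker}
\iint f(x-w-s)\,g(x-w+\g(s))\,K(w,s)\,\beta(s)\,dw\,ds,
\end{equation}
where
$$K(w,s)=\int_I\psi_{y\alpha(t)}\big(w-(t-s)\big)\,\psi_{y\beta(t)}\big(w+\g(t)-\g(s)\big)\,dt .$$
Freezing the slope at $s$ gives the kernel
$$K_0(w,s):=\one_I(s)\int_\R\psi_{y\alpha(s)}(w-\tau)\,\psi_{y\beta(s)}(w+\g'(s)\tau)\,d\tau=\one_I(s)\,\frac{\psi_y*\psi_y(w)}{\beta(s)} .$$
For the last equality, substitute $\xi=\g'(s)(w-\tau)/\beta(s)$, note that $w-\xi=(w+\g'(s)\tau)/\beta(s)$, and use that $\psi$ is even. With $K_0$ in place of $K$, \eqref{ker} is thus $\psi_y*\psi_y*A_I(f,g)(x)$. It remains to show that $\|K-K_0\|_{L^1(\R^2)}\lesssim\rho$, where $\rho:=2^{-k}y$.

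We have $\frac38\rho\le y\alpha\le\frac54\rho$ and $\frac34\le\beta\le\frac54$. Writing $\tau=t-s$, we see that both integrands are $O(1/(\rho y))$ and vanish unless $|\tau|\le2\rho$ and $|w|\le6y$. Hence the points $s$ within $2\rho$ of an endpoint of $I$ contribute $O(\rho)$, and the other points outside $I$ contribute nothing.

For the remaining $s$, let $\omega(s)=2^{-k}|\g'(s+2\rho)-\g'(s-2\rho)|$. When $|\tau|\le2\rho$, monotonicity shows that $\alpha(t)/\alpha(s)$ and $\beta(t)/\beta(s)$ are $1+O(\omega(s))$, and that $|\g(t)-\g(s)-\g'(s)\tau|\le2y\omega(s)$. So $|K-K_0|\lesssim\omega(s)/y$. Finally $\int\omega\le4\rho$, because $\g'$ has total variation at most $2^k$.
\end{proof}

\subsection{An entropy inequality}

\begin{lemma}\label{ent}
Let $0\le f\le1$ be integrable and $0<\la<1$. There are functions $F_m\ge0$, $m\in\Z$, such that $\|F_\Z\|_1\lesssim\log(e/\la)\|f\|_1$ and
$$|\varphi_\rho*f(x)|^2\lesssim\big(\chi_{256\rho}*f(x)+\la\big)F_m(x)\qquad\text{whenever } 2^{m-3}\le\rho\le2^{m+1}.$$
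\end{lemma}

\begin{proof}
Fix one of the two grids. For $J$ in this grid, write the averages of $f$ on the two halves of $J$ as $\av f_J\pm d_J$, so that $|d_J|\le\av f_J$. Let $\Phi(z)=\int_0^z\log(1+s/\la)\,ds$. Since $\Phi''(z)=1/(z+\la)$,
$$\iota_J:=\frac{d_J^2}{\av f_J+\la}\le4\Big(\frac{\Phi(\av f_J+d_J)+\Phi(\av f_J-d_J)}2-\Phi(\av f_J)\Big).$$
Multiply by $|J|$ and sum. The right side telescopes, and $0\le\Phi(z)\le z\log(1+1/\la)$ on $[0,1]$. Hence
$$\sum_J|J|\,\iota_J\le4\log(1+1/\la)\|f\|_1 .$$
Put $e_Q=\sum_{J\subseteq Q}(|J|/|Q|)^2\iota_J$, so that $\sum_Q|Q|e_Q=2\sum_J|J|\iota_J$. Let $F_m=\sum e_Q\one_Q$, summed over the intervals $Q$ of length $2^{m+4}$ in both grids. The bound on $\|F_\Z\|_1$ follows.

One of these intervals $Q$ contains $B(x,\rho)$. Expand $f$ on $Q$ in its Haar series. As $\varphi$ is Lipschitz with mean zero, $|\varphi_\rho*f(x)|\lesssim\sum_{J\subseteq Q}(|J|/|Q|)^2|d_J|$. By Cauchy--Schwarz,
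$$|\varphi_\rho*f(x)|^2\lesssim e_Q\sum_{J\subseteq Q}\frac{|J|^2}{|Q|^2}\big(\av f_J+\la\big)=2e_Q\big(\av f_Q+\la\big).$$
Since $8\rho\le|Q|\le128\rho$, we have $\av f_Q\lesssim\chi_{256\rho}*f(x)$.
\end{proof}

\subsection{A maximal inequality}
The next lemma is a version of the Fefferman--Stein inequality in which the components are merged into longer blocks as the scale decreases. The function $U$ in its proof is the one Burkholder used for Doob's inequality \cite{Bu}.

\begin{lemma}\label{FS}
Let $F_m\ge0$ and $1<\sigma\le2$, and put
$$\mathcal VF(x):=\sup_{n\in\Z}\Big(\sum_j\av{F_{n-K_j}}_{B(x,2^{j+3})}^\sigma\Big)^{1/\sigma}.$$
Then $|\{\mathcal VF>a\}|\lesssim(\sigma-1)^{-1}a^{-1}\|F_\Z\|_1$ for all $a>0$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
Assume $F_\Z\in L^1$. We may replace the averages over $B(x,2^{j+3})$ by the conditional expectations $E_j$ on the intervals of length $2^{j+6}$ in one of the two grids. For $D\in\mathcal P_j$ define, by downward induction on $j$,
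$$\tilde Z_j(D):=\Big(\sum_{D'\in\mathcal P_{j+1},\,D'\subseteq D}Z_{j+1}(D')^\sigma\Big)^{1/\sigma},\qquad Z_j(D):=\max\big(\tilde Z_j(D),E_jF_D\big),$$
with $\tilde Z_j=0$ for the largest $j$. Let $j_0$ be the smallest index, and let $Z^\sigma=\sum_DZ_{j_0}(D)^\sigma$. Then $Z\le\sum_jE_jF_\Z\in L^\sigma$.

By induction, $\sum(E_jF_D)^\sigma\le Z^\sigma$ for any family of pairs $(j,D)$, $D\in\mathcal P_j$, whose blocks are disjoint. Any two blocks are nested or disjoint. So, by Lemma \ref{geo}(i), for each $n$ the pairs with $D\cap(n-K_j)\ne\emptyset$ split into $O(1)$ such families, and there are $O(1)$ pairs for each $j$. It is therefore enough to estimate $Z$.

Let $\sigma'=\sigma/(\sigma-1)$ and $U(w,z)=z^\sigma-\sigma'wz^{\sigma-1}$. This function decreases in $z$ on $[0,w]$, and $\tilde Z_j(D)\ge Z_{j+1}(D')$ for $D'\subseteq D$. Hence
$$\sum_{D\in\mathcal P_j}U\big(E_jF_D,Z_j(D)\big)\le\sum_{D\in\mathcal P_j}U\big(E_jF_D,\tilde Z_j(D)\big)\le\sum_{D'\in\mathcal P_{j+1}}U\big(E_jF_{D'},Z_{j+1}(D')\big).$$
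After integrating in $x$ we may replace $E_j$ by $E_{j+1}$ on the right, because $U$ is affine in $w$ and $Z_{j+1}(D')$ is fixed by $E_{j+1}$. We iterate up to the largest $j$, where the middle sum is zero. This gives
$$\int Z^\sigma\le\sigma'\int\sum_D(E_{j_0}F_D)\,Z_{j_0}(D)^{\sigma-1}\le\sigma'\int(E_{j_0}F_\Z)\,Z^{\sigma-1},$$
and so $\|Z\|_\sigma\le\sigma'\|F_\Z\|_\sigma$.

Now take the maximal intervals $Q$ of the grid with $\av{F_\Z}_Q>a$. On each of them replace every $F_m$ by its average. This leaves $Z$ unchanged outside $\bigcup Q$, preserves $\|F_\Z\|_1$, and makes $F_\Z\le2a$. Therefore
$$|\{Z>a\}|\le\big(1+2^{\sigma-1}(\sigma')^\sigma\big)\,a^{-1}\|F_\Z\|_1,$$
and $(\sigma')^\sigma\lesssim(\sigma-1)^{-1}$.
\end{proof}

\section{Boundedness properties near zero and infinity}

In this section we prove Theorem \ref{ends}, in the setting of Section \ref{sec:pre}. Fix $0<\la<1$ and nonzero integrable $f,g$ with values in $[0,1]$. Put
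$$L:=4+\log\frac1\la,\qquad\sigma:=1+\frac1L,\qquad a:=\Big(\frac{\la\|f\|_1}{\|g\|_1}\Big)^{1/2},\qquad b:=\Big(\frac{\la\|g\|_1}{\|f\|_1}\Big)^{1/2}.$$
Then $ab=\la$ and $\|f\|_1/a=\|g\|_1/b=(\|f\|_1\|g\|_1/\la)^{1/2}$.

\subsection{The exceptional set and the decomposition}
Let $F_m$ and $G_m$ be given by Lemma \ref{ent} for $f$ and $g$. Set
$$\mathcal F:=Mf+MF_\Z+\mathcal VF,\qquad\mathcal G:=Mg+\Big(\sum_n(MG_n)^{4/3}\Big)^{3/4},\qquad\Omega:=\{\mathcal F>a\}\cup\{\mathcal G>b\}.$$
The set $\Omega$ is open. The Fefferman--Stein theorem \cite{FS} says that $M$ maps $L^1(\ell^{4/3})$ into $L^{1,\infty}(\ell^{4/3})$. So $|\{\mathcal G>s\}|\lesssim L\|g\|_1/s$ for $s>0$, and with Lemma \ref{FS} we get
\begin{equation}\label{omega}
|\Omega|\lesssim L^2\|g\|_1/b .
\end{equation}
Let $x^*$ be the point of $\R\setminus\Omega$ nearest to $x$ (the left one in case of a tie), and let $d(x)=|x-x^*|$. Then
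\begin{equation}\label{Gstar}
\int\mathcal G(x^*)^2dx\le b^2|\Omega|+\int_{\{\mathcal G\le b\}}\mathcal G^2\lesssim L^2b\|g\|_1 .
\end{equation}
Write $B_j(x)=B(x,2^{j+2})$. If $d(x)\le2^{j+2}$, then $B_j(x)\subset B(x^*,2^{j+3})$. Hence, for all $x$ and $n$,
\begin{gather}
\av f_{B_j(x)}+\av{F_\Z}_{B_j(x)}\lesssim a\qquad\text{if } d(x)\le2^{j+2},\label{F1}\\
\sum_{j:\,d(x)\le2^{j+2}}\av{F_{n-K_j}}_{B_j(x)}^\sigma\lesssim a^\sigma.\label{F2}
\end{gather}
We also note that, by a change of variable, every $H\ge0$ satisfies
\begin{equation}\label{cv}
2^{-j}\int_{T_j}H(v-t-\g(t))\,dt\lesssim\av H_{B_j(v)} .
\end{equation}

We discard the short pieces: \emph{for the rest of the proof of \eqref{dist}, $k$ ranges only over the indices with $|I_{j,k}|\ge\la2^j/\ell_j$.} Define
$$\eta_{j,k}:=(1-2^{-j-k}d)_+,\qquad h_{j,k}:=2^{-j}\eta_{j,k}A_{I_{j,k}}(f,g),\qquad h_j:=\sum_kh_{j,k}.$$
Then $h_j$ is integrable and $0\le h_j\le1$. Since $\#K_j\lesssim\ell_j$,
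\begin{equation}\label{disc}
2^{-j}A_{T_j}(f,g)\le h_j+O(\la)\qquad\text{outside }\Omega .
\end{equation}

Let $Y_{j,k}:=\la2^{j+k}/\ell_j$. For $\psi\in\{\varphi,\chi\}$ put
$$c_j^\psi(x,y):=2^{-j}\sum_{k:\,Y_{j,k}\ge y}\eta_{j,k}(x)\int_{I_{j,k}}(\psi_{y'\alpha(t)}*f)(x-t)\,(\psi_{y'\beta(t)}*g)(x+\g(t))\,dt,$$
where $y'=y$ for $\psi=\varphi$ and $y'=256y$ for $\psi=\chi$. The function $\eta_{j,k}$ has Lipschitz constant $2^{-j-k}$, so Lemma \ref{conv} gives
\begin{equation}\label{transfer}
c_j^\psi(x,y)=\sum_{k:\,Y_{j,k}\ge y}\Big(\psi_{y'}*\psi_{y'}*h_{j,k}(x)+O(2^{-j-k}y)\Big).
\end{equation}
Note that $\sum_k2^{-j-k}Y_{j,k}\lesssim\la$. Writing $\bar h_j(x,y):=\av{h_j}_{B(x,512y)}$, we deduce that
\begin{equation}\label{mass}
c_j^\chi(x,y)\lesssim\bar h_j(x,y)+\la .
\end{equation}

Given $y$, let $n$ be the integer with $2^{n-1}<y\le2^n$. For $t\in I_{j,k}$, Lemma \ref{ent} applies to $f$ with $\rho=y\alpha(t)$ and $m=n-k$, and to $g$ with $\rho=y\beta(t)$ and $m=n$. Put
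$$P_{j,n}(x):=2^{-j}\sum_k\eta_{j,k}(x)\int_{I_{j,k}}F_{n-k}(x-t)\,dt .$$
Let $c_j^{\rm sm}$ be the restriction of $c_j^\varphi$ to the set where $P_{j,n}(x)\le\la^8a$, and let $c_j^{\rm lg}=c_j^\varphi-c_j^{\rm sm}$. Apply \eqref{cal} to each $h_{j,k}$ with $Y=Y_{j,k}$, and use \eqref{transfer}. We obtain, almost everywhere,
\begin{equation}\label{dec}
h_j=\sum_k\phi_{Y_{j,k}}*h_{j,k}+\Pi c_j^{\rm sm}+\Pi c_j^{\rm lg}+O(\la).
\end{equation}
The estimates below show that the two $\Pi$-integrals converge, in $L^4$ and $L^2$ respectively.

\subsection{Low frequency term}

\begin{proposition}\label{low}
There are functions $R_j\ge0$ such that
$$\sum_k|\phi_{Y_{j,k}}*h_{j,k}|\le R_j+O(\la)\qquad\text{and}\qquad\sum_j\|R_j\|_1\lesssim La\|g\|_1.$$
\end{proposition}

\begin{proof}
Write $Y=Y_{j,k}$. We have
$$|\phi_Y*h_{j,k}(x)|\lesssim\frac{2^{-j}}Y\int_{|z-x|\le3Y}\eta_{j,k}(z)\int_{I_{j,k}}f(z-t)g(z+\g(t))\,dt\,dz .$$
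In the manner of Calder\'on and Zygmund, split $g=g\one_{\{d\le Y\}}+g\one_{\{d>Y\}}$ in this integral.

For the first part, fix $u=z-t$. Then $v=z+\g(z-u)$ ranges over an interval of length at most $8Y$, with $dv\approx dz$. If this interval meets $\{d\le Y\}$, it is within $Y$ of a point where $Mg\le b$. So the integral of $g\one_{\{d\le Y\}}$ over it is $O(bY)$, and the contribution of the first part is
$$\lesssim b\,2^{-j}\int_{x-I_{j,k}+[-3Y,3Y]}f .$$
That contribution vanishes unless $d(x)\le2^{j+k}+3Y\le2^{j+2}$. As $k$ varies, the domains of integration lie in $B_j(x)$. They have bounded overlap, because $3Y\le\la2^j/\ell_j$ and the $I_{j,k}$ are disjoint intervals of at least that length. By \eqref{F1}, the sum over $k$ is $O(ab)=O(\la)$.

Let $R_j$ be the total contribution of the second parts. If $\eta_{j,k}(z)\ne0$ and $v=z+\g(t)$ with $t\in I_{j,k}$, then $d(v)\le2^{j+k}+\g_{j,k}\le2^{j+2}$. Integrate in $x$, change variables from $z$ to $v$, and use \eqref{cv} and \eqref{F1}. This gives
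$$\|R_j\|_1\lesssim a\int g(v)\,\one\big\{Y_{j,k}<d(v)\le2^{j+k}+\g_{j,k}\text{ for some }k\big\}\,dv .$$
Now sum over $j$ using Lemma \ref{geo}(iii).
\end{proof}

\subsection{High frequency term with small coefficients}

\begin{proposition}\label{small}
We have $\sum_j\|\Pi c_j^{\rm sm}\|_4^4\lesssim\la^3L^2a\|g\|_1$.
\end{proposition}

\begin{proof}
Put $Q_n(x)=MG_n(x^*)$. By Lemma \ref{geo}(ii),
\begin{equation}\label{Mg}
2^{-j}\sum_k\eta_{j,k}(x)\int_{I_{j,k}}G_n(x+\g(t))\,dt\lesssim\sum_{k:\,2^{j+k}>d(x)}2^{-j-k}\big(d(x)+\g_{j,k}\big)Q_n(x)\lesssim Q_n(x).
\end{equation}
Since $f\le1$, Lemma \ref{ent} gives $|\varphi_\rho*f|^2\lesssim F_m$, and likewise for $g$. By Cauchy--Schwarz,
$$|c_j^\varphi(x,y)|^2\lesssim P_{j,n}(x)Q_n(x).$$
Thus $|c_j^{\rm sm}|^2\lesssim\tilde P_{j,n}Q_n$, where $\tilde P_{j,n}=P_{j,n}\one_{\{P_{j,n}\le\la^8a\}}$.

Now $P_{j,n}(x)=0$ unless $d(x)\le2^j$. So \eqref{F1}, \eqref{F2} and $\sigma\le\frac54$ give
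$$\sum_n\tilde P_{j,n}\lesssim a,\qquad\sum_j\tilde P_{j,n}^{3/2}\lesssim(\la^8a)^{\frac32-\sigma}a^\sigma\le\la^2a^{3/2}.$$
Two more applications of Cauchy--Schwarz yield, at each $x$,
$$\sum_j\Big(\sum_n\tilde P_{j,n}Q_n\Big)^2\le\sum_j\Big(\sum_n\tilde P_{j,n}^{3/2}Q_n^{4/3}\Big)\Big(\sum_n\tilde P_{j,n}\Big)^{1/2}\Big(\sum_nQ_n^{4/3}\Big)^{1/2}\lesssim\la^2a^2\,\mathcal G(x^*)^2 .$$
The proposition follows from \eqref{LP}, \eqref{Gstar} and $ab=\la$.
\end{proof}

\subsection{High frequency term with large coefficients}

\begin{proposition}\label{large}
Let
$$\I_j:=\int_0^\infty\!\!\int_\R\frac{|c_j^{\rm lg}(x,y)|^2}{\bar h_j(x,y)+\la}\,dx\,\frac{dy}y .$$
Then $\sum_j\I_j\lesssim La\|g\|_1$.
\end{proposition}

\begin{proof}
This time we use the full strength of Lemma \ref{ent}, and apply Cauchy--Schwarz with the two local means in the same factor. That factor is $O(c_j^\chi+\la)$, so \eqref{mass} gives
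$$|c_j^\varphi(x,y)|^2\lesssim\big(\bar h_j(x,y)+\la\big)\;2^{-j}\sum_k\eta_{j,k}(x)\int_{I_{j,k}}F_{n-k}(x-t)\,G_n(x+\g(t))\,dt .$$
Hence
$$\I_j\lesssim\sum_n\int_{\{P_{j,n}>\la^8a\}}2^{-j}\int_{T_j}F_{n-K_j}(x-t)\,G_n(x+\g(t))\,dt\,dx .$$
Substitute $v=x+\g(t)$, and put $W_{j,n}(v)=\av{F_{n-K_j}}_{B_j(v)}$. We have $|v-x|\le2^j$, so $x-T_j\subset B_j(v)$. The condition $P_{j,n}(x)>\la^8a$ therefore forces $d(v)\le2^{j+2}$ and $8W_{j,n}(v)>\la^8a$. For such $v$, \eqref{cv} bounds the $t$-average by a constant times
$$W_{j,n}(v)\lesssim(\la^8a)^{1-\sigma}W_{j,n}(v)^\sigma .$$
Summing over $j$ with \eqref{F2}, we get
$$\sum_j\I_j\lesssim\la^{-8/L}a\sum_n\int G_n\lesssim La\|g\|_1,$$
since $\la^{-8/L}\le e^8$.
\end{proof}

\subsection{The proof of Theorem \ref{ends}}
By \eqref{dec} and Proposition \ref{low}, there is a constant $C_0$ such that
$$h_j\le C_0\la+R_j+|\Pi c_j^{\rm sm}|+|\Pi c_j^{\rm lg}| .$$
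Put $\Lambda=(C_0+2)\la$ and $D_j=\int(h_j-\Lambda)_+<\infty$.

Fix $j$ and split $c_j^{\rm lg}=\sum_{i\ge0}c^{(i)}$. Here $c^{(0)}$ is the restriction to $\{\bar h_j\le2\Lambda\}$, and for $i\ge1$, $c^{(i)}$ is the restriction to $\{2^i\Lambda<\bar h_j\le2^{i+1}\Lambda\}$. There are $O(L)$ nonzero terms, because $h_j\le1$. By \eqref{LP},
\begin{equation}\label{levels}
\sum_{i\ge0}(2^i\la)^{-1}\|\Pi c^{(i)}\|_2^2\lesssim\I_j .
\end{equation}
For $i\ge1$ the function $\Pi c^{(i)}$ vanishes outside
$$\{Mh_j>2^i\Lambda\}\subset\{M((h_j-\Lambda)_+)>2^{i-1}\Lambda\},$$
a set of measure $O(D_j/(2^i\la))$. By Cauchy--Schwarz and \eqref{levels},
$$\sum_{i\ge1}\|\Pi c^{(i)}\|_1\lesssim(LD_j\I_j)^{1/2}.$$
It follows that
\begin{align*}
D_j&\le\|R_j\|_1+\int(|\Pi c_j^{\rm sm}|-\la)_++\int(|\Pi c^{(0)}|-\la)_++\sum_{i\ge1}\|\Pi c^{(i)}\|_1\\
&\lesssim\|R_j\|_1+\la^{-3}\|\Pi c_j^{\rm sm}\|_4^4+\I_j+(LD_j\I_j)^{1/2}.
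\end{align*}
Since $D_j$ is finite, we can absorb it on the left and replace the last two terms by $L\I_j$. Propositions \ref{low}, \ref{small} and \ref{large} now give $\sum_jD_j\lesssim L^2a\|g\|_1$. Hence
$$|\{\max_jh_j>\Lambda+\la\}|\le\la^{-1}\sum_jD_j\lesssim L^2\|g\|_1/b .$$
With \eqref{omega} and \eqref{disc}, this shows that $|\{\mathcal M(f,g)>C\la\}|\lesssim L^2(\|f\|_1\|g\|_1/\la)^{1/2}$. Replacing $\la$ by $\la/C$ proves \eqref{dist}.

It remains to derive the $L^p$ bounds. Clearly $\mathcal M(f,g)\lesssim\|g\|_\infty Mf$. As in \eqref{Mg}, Lemma \ref{geo}(ii) gives $\mathcal M(f,g)\lesssim\|f\|_\infty Mg$. These two bounds settle the cases $p=\infty$ and $q=\infty$.

Now let $1<p,q<\infty$, with (say) $\theta:=r/p\ge\frac12$. Let $N(\la)=|\{\mathcal M(\one_{E_1},\one_{E_2})>\la\}|$. Then $N(\la)\lesssim|E_1|/\la$, and $N(\la)=0$ for $\la\ge1$. Take the geometric mean of this bound and \eqref{dist}, with weights $2\theta-1$ and $2-2\theta$. Since $\theta<r$, we get for $\la<1$
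$$N(\la)\lesssim\la^{-\theta}\log^2(e/\la)\,|E_1|^\theta|E_2|^{1-\theta}\lesssim\la^{-r}|E_1|^{r/p}|E_2|^{r/q}.$$
So $\mathcal M$ is of restricted weak type $(p,q,r)$ for all $1<p,q<\infty$.

We finish with the multilinear Marcinkiewicz theorem \cite{GLLZ}. It states that if an operator is sublinear in each input and of restricted weak type at three non-collinear points $(\frac1p,\frac1q)$, with $\frac1r=\frac1p+\frac1q$, then it is of strong type in the interior of their convex hull. This proves Theorem \ref{ends}.\qed

\section{Boundedness properties at the intermediate scales}

Choose $R$ so large that Theorem \ref{ends} applies to the four ends $\pm(0,1/R)$ and $\pm(R,\infty)$, and that $|1+\g'|\ge\frac12$ on them. Let $S=\{1/R\le|t|\le R\}$. Then
$$\frac1{2R}A_S(f,g)\le M_\Gamma(f,g)\le\frac R2A_S(f,g)+\sum_\E M_\E(f,g).$$
For $r\ge1$ the operator $A_S$ is bounded, by the inequalities of Minkowski and H\"older. This proves Theorem \ref{main}(i).

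In part (ii), condition \eqref{sub} is automatic for $r\ge1$. So let $r<1$, which forces $p,q<\infty$. Put $\zeta(t)=t+\g(t)$. The set $S$ is a finite union of compact intervals on which $\zeta$ is continuous, monotone, and convex or concave. Thus part (ii) follows from the next result.

\begin{theorem}\label{mid}
Let $I$ be such an interval, let $p,q,r$ obey \eqref{exp} with $r<1$, and put $\nu=\frac1r-1$. Then $A_I:L^p\times L^q\to L^r$ is bounded if and only if $|\{t\in I:|\zeta'(t)|<\delta\}|\lesssim\delta^\nu$ for $0<\delta<\frac12$.
\end{theorem}

The test functions below, and the splitting according to the size of $\zeta'$, follow \cite[Section 3]{LX}. At the critical exponent the norms of the pieces do not decay. We sum them by a counting argument of the kind used for refined Strichartz inequalities, compare \cite{BV}.

\subsection{Necessity}
The sublevel set is an interval $J$, say of length $\rho>0$, and $|\zeta(J)|\le\delta\rho$. Let $f$ and $g$ be the indicators of $[0,\delta\rho]$ and $[0,\delta\rho]+\zeta(J)$. Then $A_I(f,g)(x)\ge\delta\rho$ whenever $[x-\delta\rho,x]\subset J$, which happens on a set of measure at least $\rho/2$. Boundedness gives $\delta\rho\cdot\rho^{1/r}\lesssim(\delta\rho)^{1/r}$, that is, $\rho\lesssim\delta^\nu$.

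\subsection{Sufficiency}
The function $|\zeta'|$ is monotone on $I$, and by hypothesis it is nonzero almost everywhere. By translating $t$, $x$ and $g$, we may assume that the endpoint where it is smallest is $0$, and that $\zeta(0)=0$.

Let $I_1$ be the part of $I$ where $|\zeta'|\ge\frac14$. For $l\ge2$, let $I_l$ be the part where $2^{-l-1}\le|\zeta'|<2^{-l}$. Put $\rho_l=C2^{-\nu l}$ and $\delta_l=2^{-l}\rho_l$. If $C$ is large, the hypothesis gives
$$|t|\le\rho_l,\qquad|\zeta(t)|\le\delta_l,\qquad|\zeta'(t)|\ge2^{-l-1}\qquad(t\in I_l).$$
Tile $\R$ by intervals $Q$ of length $\rho_l$, and cut each $Q$ into $2^l$ intervals $J$ of length $\delta_l$.

The function $A_{I_l}(f\one_Q,g)$ is supported in $3Q$. The substitution $u=x-t$, $v=u+\zeta(t)$ gives
$$\|A_{I_l}(f\one_Q,g)\|_1\lesssim2^l\delta_l^2\sum_{J\subset Q}\av f_{3J}\av g_{3J}.$$
Note that $\rho_l^{1-r}(2^l\delta_l^2)^r=\rho_l\delta_l^r\approx\delta_l$. So the subadditivity of $s\mapsto s^r$ and H\"older's inequality, on $3Q$ and then in both sums, give
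$$\|A_I(f,g)\|_r^r\lesssim\sum_{l,Q}\delta_l\Big(\sum_{J\subset Q}\av f_{3J}\av g_{3J}\Big)^r\le\mathcal N_p(f)^{r/p}\,\mathcal N_q(g)^{r/q},$$
where
$$\mathcal N_p(f):=\sum_{l,Q}\delta_l\Big(\sum_{J\subset Q}\av f_{3J}^{p/r}\Big)^r .$$
It suffices to show that $\mathcal N_p(f)\lesssim\|f\|_p^p$ for every $1<p<\infty$.

For an open set $O$ of finite measure, let $n_{l,Q}(O)$ be the number of intervals $J$ contained in $Q\cap O$. We claim that
\begin{equation}\label{count}
\sum_{l,Q}\delta_l\,n_{l,Q}(O)^r\lesssim|O| .
\end{equation}
By subadditivity we may assume that $O$ is an interval. There are three ranges of $l$.
\begin{itemize}
\item If $\delta_l>|O|$, there is no contribution.
\item If $\delta_l\le|O|\le\rho_l$, then $O$ meets at most two intervals $Q$. The contribution is at most $2|O|(\delta_l/|O|)^{1-r}$.
\item If $\rho_l<|O|$, then $O$ meets at most $3|O|/\rho_l$ intervals $Q$. The contribution is at most $3|O|2^{-l(1-r)}$.
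\end{itemize}
Since $r<1$, these bounds sum geometrically, and \eqref{count} follows.

Finally let $O_i=\{Mf>2^i\}$, $i\in\Z$. If $\av f_{3J}>2^i$, then $J\subset O_i$. Hence
$$\mathcal N_p(f)\lesssim\sum_i2^{ip}\sum_{l,Q}\delta_l\,n_{l,Q}(O_i)^r\lesssim\sum_i2^{ip}|O_i|\lesssim\|f\|_p^p .$$
This completes the proofs of Theorems \ref{mid} and \ref{main}.\qed

\section{Unboundedness in the absence of (D3)}\label{sec:neg}

\begin{theorem}
There is an odd function $\g\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$, with $\g'(0)=0$ and $t\g''(t)\ge\g'(t)>0$ for $t>0$, such that $M_\Gamma$ is unbounded for all $p,q,r$ in \eqref{exp} with $r<1$.
\end{theorem}

Such a curve obeys (D1) and (D2), and the sets in \eqref{sub} are empty. The construction uses an exact additive relation between functions of $x$, $x-t$ and $x+\g(t)$. Relations of this kind are a known obstruction to smoothing estimates \cite{Ch}.

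\begin{proof}
Let $\|\cdot\|$ denote the distance to $\Z$, and fix $0<\e<\frac1{10}$. For $N\in\mathbb N$, let $\Xi$ be the open set of $\xi\in\R/\Z$ such that every point of $\R/\Z$ is at distance less than $\e$ from $\{j\xi:0\le j<N\}$. Choose $N$ so that $|\Xi|>\frac12$, and put $W=4^N$.

As $\omega\to\infty$, the function $\omega e^{-x}$ becomes equidistributed modulo $1$ on bounded intervals. So we can fix $\omega\ge1$ such that $X=\{x\in[0,W]:\omega e^{-x}\in\Xi\}$ has measure at least $W/2$. Take any $\kappa>0$ with $\kappa N\omega e^W\le\e$. For large $H$, let $\g_\e$ be a smooth function on $[1,W]$ with
$$\g_\e(t)=-\log(1-\kappa e^t)-\log(1+j\omega/H)\qquad(4^j\le t\le2\cdot4^j,\ \ 0\le j<N).$$
We join the constants so that $\g_\e\to-\log(1-\kappa e^t)$ in $C^2$ as $H\to\infty$. For large $H$ we then have $\g_\e''>\g_\e'>0$, $\g_\e'\le2\kappa e^W$ and $|\g_\e|\le1$.

Let $f$ and $g$ be the indicators of
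$$\{|u|\le2W:\|H\kappa e^{-u}\|\le\e\}\qquad\text{and}\qquad\{|v|\le2W:\|He^{-v}\|\le3\e\}.$$
Given $x\in X$, choose $j<N$ with $\|(H+j\omega)e^{-x}\|\le\e$. For $4^j\le t\le2\cdot4^j$, the points $u=x-t$ and $v=x+\g_\e(t)$ satisfy
$$He^{-v}=(H+j\omega)e^{-x}-H\kappa e^{-u}-j\omega\kappa e^{-u}.$$
Since $j\omega\kappa e^{-u}\le\e$, we see that $f(u)=1$ implies $g(v)=1$.

For large $H$, both $f$ and $g$ have average $\approx\e$ on every subinterval of $[-2W,2W]$ of length at least $1$. So the maximal function along the arc $\g_\e$ is $\gtrsim\e$ on $X$, while $\|f\|_p\|g\|_q\lesssim(\e W)^{1/r}$. Its norm is therefore $\gtrsim\e^{1-1/r}$, with an absolute constant.

This norm does not change if the arc is replaced by $t\mapsto\tau\g_\e(t/\tau)+c$. Take $\e_i\to0$, with corresponding lengths $W_i$. Choose the successive values of $\kappa$ so small that $\max\g'_{\e_{i+1}}\le\frac14\min\g'_{\e_i}$. Let $\tau_1=1$ and $\tau_{i+1}W_{i+1}=\tau_i/2$, and set $\g'(t)=\g'_{\e_i}(t/\tau_i)$ on $[\tau_i,\tau_iW_i]$.

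On these intervals $t\g''>\g'$. Across each gap $t$ doubles and $\g'$ grows by a factor of at least $4$. So $\g'$ extends smoothly to $(0,\infty)$ with $t\g''\ge\g'$. The odd function equal to $\int_0^t\g'$ for $t>0$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.

\bibitem{Bu} D. L. Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{C+} H. Carlsson, M. Christ, A. C\'ordoba, J. Duoandikoetxea, J. L. Rubio de Francia, J. Vance, S. Wainger and D. Weinberg, \emph{$L^p$ estimates for maximal functions and Hilbert transforms along flat convex curves in $\R^2$}, Bull. Amer. Math. Soc. 14 (1986), 263--267.

\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, preprint, 2020.

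\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, arXiv:2203.16725.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{GL} A. Gaitan and V. Lie, \emph{The boundedness of the (sub)bilinear maximal function along ``non-flat'' smooth curves}, arXiv:1903.11002.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. 262 (2012), 2289--2313.

\bibitem{GLZ} J. Guo, X. Li and G. Zhan, \emph{Boundedness of multilinear Hilbert transforms along moment curves}, arXiv:2609.07513.

\bibitem{GX} J. Guo and L. Xiao, \emph{Bilinear Hilbert transforms associated to plane curves}, arXiv:1403.5353.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

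\bibitem{HL} B. Hu and V. Lie, \emph{On the boundedness of the curved trilinear Hilbert transform and the curved $n$-linear maximal operator in the quasi-Banach regime}, arXiv:2511.07373.

\bibitem{La} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. 151 (2000), 35--57.

\bibitem{LY} J. Li and H. Yu, \emph{Bilinear Hilbert transforms and (sub)bilinear maximal functions along convex curves}, Pacific J. Math. 310 (2021), 375--446.

\bibitem{Li} X. Li, \emph{Bilinear Hilbert transforms along curves, I: The monomial case}, Anal. PDE 6 (2013), 197--220.

\bibitem{LX} X. Li and L. Xiao, \emph{Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials}, Amer. J. Math. 138 (2016), 907--962.

\bibitem{Lie1} V. Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves}, Amer. J. Math. 137 (2015), 313--363; arXiv:1110.3517.

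\bibitem{Lie2} V. Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves. The Banach triangle case $(L^r,\ 1\le r<\infty)$}, Rev. Mat. Iberoam. 34 (2018), 331--353.

\bibitem{Lie3} V. Lie, \emph{The bilinear Hilbert transform and maximal function along hybrid curves. The quadratic (quasi) resonant setting}, arXiv:2612.00651.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
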